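\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\rad}{\mathsf{rad}}
\newcommand{\tot}{\mathsf{tot}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\head}{\mathsf{head}}
\newcommand{\tail}{\mathsf{tail}}
\newcommand{\E}{\mathbb{E}}

\title{Temporal Clustering with Ambient Centers:\\ Constant Factors under a Speed Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A temporal clustering of a sequence of point sets consists of $k$ centers that
stay close to the data while moving at most $\delta$ between consecutive
snapshots. Dey, Rossi and Sidiropoulos introduced the problem with centers
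confined to the input points. They showed that it is NP-hard to approximate with
$k$ centers, even in the plane and with polynomial slack in both cost and
displacement, and they proposed studying centers that move in the ambient space.

We show that the ambient problem has constant-factor approximations in every
geodesic space, including all normed spaces and road networks. With at most $k$
centers and displacement $(1+\eps)\delta$, we approximate the $k$-center cost
within $O(1/\eps)$, the total $k$-median cost within $O(\eps^{-1}\log(2/\eps))$,
and the total $k$-means cost within $O(\eps^{-2}\log(2/\eps))$. With slightly
more centers we control the cost of every snapshot separately. The factors do
not depend on the number of snapshots, the dimension, the spread, or $\delta$.
For general geodesic spaces they are optimal up to the logarithm unless
$\mathrm{P}=\mathrm{NP}$, even against algorithms that use any constant multiple
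of $k$ centers.
\end{abstract}

\tableofcontents

\section{Introduction}
Suppose that a population is surveyed at regular intervals, and that each survey
returns an unlabeled set of points. We would like to summarize all the surveys by
$k$ moving centers. The centers should fit each snapshot, and none of them should
move far between two snapshots. Without the second requirement the problem splits
into static instances, for which constant-factor approximations are classical.
With it, the position of a center in one snapshot restricts its position in all
the others.

Dey, Rossi and Sidiropoulos~\cite{DRS17} formalized this task as \emph{temporal
clustering}, with every center required to sit on a point of the current
snapshot. Each of their algorithms loses an unbounded factor somewhere. Either
the number of centers grows by a logarithmic factor, or the displacement bound
$\delta$ grows by a term proportional to the radius $r$, which may be far larger
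than $\delta$. For the median and means objectives they obtain only the first
kind of guarantee. They also prove that, with $k$ centers, polynomial losses in
cost or displacement cannot be avoided. Their paper closes with two
directions: to locate the boundary between the tractable and the intractable
cases, and to allow centers anywhere in the ambient space.

We take up the second direction, and locate the boundary in that model. In a
geodesic space, an arbitrarily small increase in speed makes constant factors
possible for all three objectives, with no additional centers. Without that
increase, the problem is hard to approximate even with a constant multiple of $k$
centers.

\paragraph*{Related work}
Deng, Li and Rabani~\cite{DLR22} study a hard movement constraint when the
centers of each time step are drawn from a given set. They give a
$3$-approximation for the radius with two time steps, and show that no factor is
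achievable with three unless $\mathrm{P}=\mathrm{NP}$. They also use network
flows to round a variant in which movement is a term of the objective instead of
a constraint. Coester, Huang and Mitzenmacher~\cite{CHM26} treat movement costs
online. Speed augmentation appears in the online mobile server problem of
Feldkord et al.~\cite{FKMM19}. There, for $k\geq 2$, it does not suffice for a
competitive ratio independent of the number of steps. In kinetic clustering the
points have identities, and a solution is compared with the static optimum at
each instant~\cite{HP04}. Centers of bounded speed cannot approximate that
benchmark for $k\geq 3$~\cite{Dur06}. Our benchmark is the best solution that
obeys the speed limit. We know of no earlier constant-factor approximation for
this benchmark with arbitrary $k$, $\delta$ and number of snapshots.

\subsection{Problem formulations}
Let $M=(X,d)$ be a \emph{geodesic} space, that is, any two points $x,y$ are
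joined by a path of length $d(x,y)$. Convex subsets of normed spaces are
geodesic. So are \emph{metric graphs}, which are connected weighted graphs
together with all points on their edges.

Following~\cite{DRS17}, a \emph{temporal-sampling} is a sequence
$P(1),\ldots,P(t)$ of finite subsets of $X$, called \emph{levels}. A
\emph{client} is a pair $v=(x_v,t_v)$ with $x_v\in P(t_v)$. We write $V$ for the
set of clients and $n=|V|$. A \emph{trajectory} is any map $\tau:[t]\to X$, and
its \emph{displacement} is $\max_i d(\tau(i),\tau(i+1))$. The model
of~\cite{DRS17} additionally requires $\tau(i)\in P(i)$. Dropping this
requirement can only improve the optimum, so our guarantees also hold relative to
their optimum.

For a set $\C$ of trajectories let
$d(v,\C)=\min_{\tau\in\C}d(x_v,\tau(t_v))$. For a fixed integer $p\geq1$ we
consider the costs
\[
\rad_\infty(\C)=\max_{v\in V}d(v,\C),\quad
\rad_p(\C)=\max_{i\in[t]}\Big(\sum_{v:\,t_v=i}d(v,\C)^p\Big)^{1/p},\quad
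\tot_p(\C)=\Big(\sum_{v\in V}d(v,\C)^p\Big)^{1/p}.
\]
The three objectives of~\cite{DRS17} are $\rad_\infty$, $\rad_1$ and the square
of $\rad_2$. The total $k$-median and $k$-means costs are $\tot_1$ and the square
of $\tot_2$.

\begin{definition}
Fix one of these costs. A \emph{$(k,r,\delta)$-clustering} is a set of at most
$k$ trajectories with cost at most $r$, each of displacement at most $\delta$.
An \emph{$(\alpha,\beta,\gamma)$-approximation} is a polynomial-time algorithm
that, given $P$, $k$, $r$ and $\delta$, either returns an
$(\alpha k,\beta r,\gamma\delta)$-clustering or correctly reports that there is
no $(k,r,\delta)$-clustering.
\end{definition}

Our algorithms read only the distances between input points. We take these
distances and all parameters to be rational (for finite $p$, it is $r^p$ that is
given); Remark~\ref{rem:rational} covers Euclidean distances. A trajectory is
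output as a list of clients, between which it follows shortest paths at constant
speed.

\subsection{Our contribution}
Throughout, $\eps,\eta\in(0,1]$. All our algorithms are deterministic and work in
every geodesic space.

\textbf{Temporal clustering.}
The radius objective is the simplest case.

\begin{theorem}\label{thm:center}
There is a $(1,12/\eps,1+\eps)$-approximation for $\rad_\infty$. It finds its
lists of clients in time $O(n^3)$.
\end{theorem}

\textbf{Temporal median and means clustering.}
Our main result concerns the objectives that add up distances.

\begin{theorem}\label{thm:main}
For every fixed integer $p\geq1$ there are the following algorithms:
\begin{enumerate}[topsep=0pt,itemsep=0pt]
\item a $\big(1,\;O(\eps^{-1}\log^{1/p}(2/\eps)),\;1+\eps\big)$-approximation for
$\tot_p$;
\item a $\big(1+\eta,\;O(1/(\eps\eta)),\;1+\eps\big)$-approximation for $\rad_p$
and for $\tot_p$.
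\end{enumerate}
The hidden constants are absolute.
\end{theorem}

The extra centers in the second item are needed for $\rad_1$ even when
$\delta=0$; see Remark~\ref{rem:robust}. Both items follow from a guarantee for
individual clients, Theorem~\ref{thm:pointwise}, which also allows weights and
arbitrary linear budgets.

\textbf{Inapproximability.}
The dependence on $\eps$ is optimal in Theorem~\ref{thm:center} and in the second
item of Theorem~\ref{thm:main}. It is optimal up to the logarithm in the first
item.

\begin{theorem}\label{thm:hard}
Assume $\mathrm{P}\neq\mathrm{NP}$. For each of $\rad_\infty$, $\rad_p$ and
$\tot_p$, the following hold already in metric graphs.
\begin{enumerate}[topsep=0pt,itemsep=0pt]
\item For every $\alpha\geq1$ there is $c_\alpha>0$ such that for no $\eps$ is
there an $(\alpha,c_\alpha/\eps,1+\eps)$-approximation.
\item For some $c_0>0$ there is no $(c_0\ln n,n^{1/7},1)$-approximation.
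\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:center} in Section~\ref{sec:center},
Theorem~\ref{thm:main} in Sections~\ref{sec:relax}--\ref{sec:exact}, and
Theorem~\ref{thm:hard} in Section~\ref{sec:hard}. Remark~\ref{rem:geodesic} shows
that the geodesic assumption cannot be dropped.

\textbf{Techniques.}
We regard clients as points of space-time, partially ordered by reachability at
the increased speed. If two clients are incomparable, then a center of the
original speed misses one of them by a fixed fraction of their space-time
distance. This gives a linear inequality for every antichain, and a relaxation
that does not mention the ambient space. We then choose representative clients
and assign each a probability of being visited. A network flow realizes these
probabilities, but it gives no control over correlations, and it may miss all the
representatives in a large region at once. We therefore round the flow only to
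$2k$ chains of weight one half. A second increase in speed turns these into $k$
trajectories that come near every representative.

Several ingredients are borrowed. Covering a net by a minimum flow is the method
of~\cite{DRS17}, where the net is taken within each level. Filtering is due to
Lin and Vitter~\cite{LV92}, and the half-integral intermediate solution to
Charikar, Guha, Tardos and Shmoys~\cite{CGTS02}. We use the greedy rules of Dyer
and Frieze~\cite{DF85} and of Plesn\'ik~\cite{Ple87} for weighted $k$-center.
Chakrabarty, Negahbani and Sarkar~\cite{CNS22} handle an infinite set of
candidate centers in static clustering by round-or-cut over families of disjoint
balls. Our antichain inequalities are a space-time analogue of theirs.

\textbf{Additional notation and preliminaries.}
For clients $u,v$ and $\sigma\geq1$ define the \emph{space-time distance} and the
\emph{excess} by
\[
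D(u,v)=d(x_u,x_v)+\delta|t_u-t_v|,\qquad
e_\sigma(u,v)=d(x_u,x_v)-\sigma\delta|t_u-t_v|.
\]
The function $D$ is a pseudometric, and $e_\sigma$ is $\sigma$-Lipschitz in each
argument with respect to $D$. Write $u\prec_\sigma v$ if $t_u<t_v$ and
$e_\sigma(u,v)\leq0$. By the triangle inequality this is a strict partial order.
We call its chains and antichains \emph{$\sigma$-chains} and
\emph{$\sigma$-antichains}. A minimum over an empty set is $\infty$. If a
trajectory $\tau$ has displacement at most $\delta$, then
\begin{equation}\label{eq:basic}
e_1(u,v)\;\leq\; d(x_u,\tau(t_u))+d(x_v,\tau(t_v)).
\end{equation}

\section{Algorithms}

\subsection{The radius objective: $(1,12/\eps,1+\eps)$-approximation}
\label{sec:center}
We begin with two lemmas that all our algorithms use. The first is the reason
that a small increase in speed helps.

\begin{lemma}\label{lem:gap}
Let $1\leq\sigma<\sigma'\leq2$. If distinct clients $u,v$ are incomparable under
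$\prec_{\sigma'}$, then $D(u,v)>0$ and
$e_\sigma(u,v)>\frac{\sigma'-\sigma}{3}D(u,v)$.
\end{lemma}
\begin{proof}
Put $a=d(x_u,x_v)$ and $T=\delta|t_u-t_v|$. Then $a>\sigma'T$; if $t_u=t_v$, this
holds because $x_u\neq x_v$. Hence $D(u,v)>0$, and
\[
(1+\sigma')(a-\sigma T)-(\sigma'-\sigma)(a+T)=(1+\sigma)(a-\sigma'T)>0.
\]
The claim follows from $1+\sigma'\leq3$.
\end{proof}

\begin{lemma}\label{lem:traj}
Let $1\leq\sigma\leq2$, and let $Y\subseteq V$ contain no $\sigma$-antichain of
size greater than $m$. In time $O(n^3)$ we can find a set $\C$ of at most $m$
trajectories of displacement at most $\sigma\delta$ such that
$d(v,\C)\leq 2D(v,Y)$ for every client $v$.
\end{lemma}
\begin{proof}
By Dilworth's theorem~\cite{Dil50}, $Y$ is the union of at most $m$
$\sigma$-chains, and a bipartite matching computation finds them~\cite{FF62}. For
each chain, let a center visit every member $s$ at time $t_s$. Between
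consecutive members it follows a shortest path at constant speed. It stands still
before the first member and after the last. Its displacement is at most
$\sigma\delta$. If the trajectory $\tau$ visits $s$, then
$d(x_v,\tau(t_v))\leq d(x_v,x_s)+\sigma\delta|t_v-t_s|\leq2D(v,s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:center}]
Compute a maximal set $Y\subseteq V$ with pairwise $D$-distances greater than
$6r/\eps$, and a smallest cover of $Y$ by $(1+\eps)$-chains. If the cover has at
most $k$ chains, then Lemma~\ref{lem:traj} gives radius at most $12r/\eps$.

Otherwise $Y$ contains a $(1+\eps)$-antichain of size $k+1$. By
Lemma~\ref{lem:gap}, any two of its members satisfy $e_1(u,v)>2r$. By
\eqref{eq:basic}, no trajectory of displacement at most $\delta$ serves two of
them within distance $r$. Thus no $(k,r,\delta)$-clustering exists, and we return
$\nil$.
\end{proof}

\subsection{A relaxation for temporal median and means clustering}
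\label{sec:relax}
For the other objectives, the distance that a client can afford is unknown, and
it varies from client to client. We let a linear program choose it. A
\emph{budget system} is a finite list of inequalities
$\sum_v w_{jv}c_v\leq B_j$ on a vector $c\in\mathbb{R}^V_{\geq0}$. A set $\C$ of
trajectories \emph{meets} the system if the vector $c_v=d(v,\C)^p$ satisfies it.

\begin{theorem}\label{thm:pointwise}
Given $P,k,\delta,\eps,\eta$ and a budget system, a polynomial-time algorithm
either correctly reports that no set of at most $k$ trajectories of displacement
at most $\delta$ meets the system, or returns a vector $c\geq0$ satisfying the
system together with both of the following.
\begin{enumerate}[label=(\alph*),topsep=0pt,itemsep=0pt]
\item A set $\C$ of at most $(1+\eta)k$ trajectories with
$d(v,\C)^p\leq\big(\frac{384}{\eps\eta}\big)^p c_v$ for all $v$.
\item An explicitly listed distribution over sets $\C$ of at most $k$
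trajectories with
\[
\E\,[d(v,\C)^p]\leq\Big(\frac{384}{\eps}\Big)^p
\Big(3+p\ln\frac{19}{\eps}\Big)c_v\qquad\text{for all }v.
\]
\end{enumerate}
All these trajectories have displacement at most $(1+\eps)\delta$.
\end{theorem}

For the rest of this section fix $\sigma=1+\eps/2$. Unless another speed is
named, chains, antichains and comparability refer to $\prec_\sigma$.

\textbf{The antichain inequalities.}
For an antichain $A$ with at least two members and for $s\in A$, let
$\nu_A(s)=D(s,A\setminus\{s\})$, which is positive. Let $K$ be the set of all
$c\geq0$ that satisfy the budget system and
\begin{equation}\label{eq:lp}
\sum_{s\in A}\Big(\frac{12}{\eps\,\nu_A(s)}\Big)^p c_s\;\geq\;|A|-k
\qquad\text{for every antichain $A\subseteq V$ with $|A|>k$.}
\end{equation}

\begin{lemma}\label{lem:valid}
If a set $\C$ of at most $k$ trajectories of displacement at most $\delta$ meets
the budget system, then $K\neq\varnothing$.
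\end{lemma}
\begin{proof}
Put $c_v=d(v,\C)^p$ and fix $A$. Suppose that one trajectory serves two members
$s,s'$ of $A$ within distances $\eps\nu_A(s)/12$ and $\eps\nu_A(s')/12$
respectively. Then \eqref{eq:basic} gives $e_1(s,s')\leq\eps D(s,s')/6$, which
contradicts Lemma~\ref{lem:gap} for the speeds $1$ and $\sigma$. So at least
$|A|-k$ members $s$ have $d(s,\C)>\eps\nu_A(s)/12$. Each of them contributes at
least $1$ to the left side of \eqref{eq:lp}.
\end{proof}

We do not need to separate over $K$. It is enough to have a procedure that either
rounds a given vector or finds an inequality that it violates.

\textbf{Algorithm.}
Given $c\geq0$, put $b_v=(192/\eps)\,c_v^{1/p}$. The steps below can be carried
out using only the rational numbers $b_v^p$.
\begin{description}[topsep=0pt,itemsep=0pt]
\item[Step 1: Choosing sites.]
Start with $S$ consisting of one client of smallest $b_v$. The current \emph{key}
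of a client $v$ is $b_v/D(v,S)$, taken to be $\infty$ if $D(v,S)=0$. While some
client has key at most $1$, add a client of smallest key to $S$. The members of
the final set $S$ are the \emph{sites}. For a site $s$, let $u_s>0$ be its
$D$-distance to the sites chosen before it, and let $\kappa_s=b_s/u_s\leq1$. The
first site has $u_s=\infty$ and $\kappa_s=0$.
\item[Step 2: Assigning deficits.]
For a site $s$, let $\nu_s$ be its $D$-distance to the nearest other site that is
incomparable with it. Put
\[
m_s=\max\{u_s,\nu_s\},\qquad h_s=\Big(\frac{b_s}{2m_s}\Big)^p .
\]
Note that $h_s\leq(\kappa_s/2)^p\leq1/2$.
\item[Step 3: Testing.]
Find an antichain $A\subseteq S$ maximizing $\sum_{s\in A}(1-h_s)$. Call $c$
\emph{good} if this maximum is at most $k$.
\end{description}
Step 3 is a flow computation, recalled in the proof of Lemma~\ref{lem:chains}.
The \emph{deficit} $h_s$ will bound, up to a factor of two, the probability that
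no center visits $s$. The next lemma says that a client finds sites of smaller
and smaller deficit as it looks farther away.

\begin{lemma}\label{lem:order}
Let $v$ be a client.
\begin{enumerate}[label=(\roman*),topsep=0pt,itemsep=0pt]
\item For every $\kappa\in(0,1]$ there is a site $s$ with $\kappa_s\leq\kappa$ and
$D(v,s)\leq b_v/\kappa$.
\item If a site $s$ satisfies $D(v,s)\leq u_s/2$ or $D(v,s)\leq b_v$, then
$b_s\leq2b_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Consider the first moment in Step 1 at which no client has key at most
$\kappa$. All sites chosen so far have $\kappa_s\leq\kappa$. The distance from $v$
to them is either zero or less than $b_v/\kappa$.

(ii) This is clear for the first site, so assume $u_s<\infty$. Suppose that
$D(v,s)\leq u_s/2$. When $s$ was chosen, $v$ was at distance at least $u_s/2$ from
the earlier sites, so its key was at most $2b_v/u_s$. The key $b_s/u_s$ of $s$ was
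no larger, and hence $b_s\leq2b_v$. In the remaining case
$u_s/2<D(v,s)\leq b_v$, and then $b_s\leq u_s<2b_v$.
\end{proof}

For a site $s$ chosen early, $m_s$ can be much larger than $\nu_A(s)$. Then $h_s$
is much smaller than the term of $s$ in \eqref{eq:lp}. We show that the later
sites near $s$ make up the difference.

\begin{lemma}\label{lem:charge}
For every antichain $A\subseteq S$ with $|A|\geq2$,
\[
\sum_{s\in A}\Big(\frac{b_s}{\nu_A(s)}\Big)^p\;\leq\;
8^p\sum_{s\in A}\Big(\frac{b_s}{m_s}\Big)^p .
\]
\end{lemma}
\begin{proof}
For $s\in A$ let $f(s)$ be a nearest other member of $A$, so that
$\nu_A(s)=D(s,f(s))\geq\nu_s$. Call $s$ \emph{crowded} if $\nu_A(s)<u_s/4$. If $s$
is not crowded, then $\nu_A(s)\geq m_s/4$, and its term on the left is at most
$4^p(b_s/m_s)^p$.

Now fix $s'\in A$ and consider the crowded $s\in A$ with $f(s)=s'$. For each of
them $D(s,s')<u_s$, so $s'$ was chosen after $s$. Therefore $D(s,s')\geq u_{s'}$.
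Also $D(s,s')\geq\nu_{s'}$, since the two sites are incomparable. Thus
$D(s,s')\geq m_{s'}$. By Lemma~\ref{lem:order}(ii) we have $b_s\leq2b_{s'}$.

Let $s_1,s_2$ be two such sites, with $s_2$ chosen after $s_1$. Then
\[
4D(s_2,s')<u_{s_2}\leq D(s_1,s_2)\leq D(s_1,s')+D(s_2,s'),
\]
so $D(s_1,s')>3D(s_2,s')$. In increasing order, the distances from these sites to
$s'$ are therefore at least $m_{s'},3m_{s'},9m_{s'},\ldots$. Their terms on the
left sum to at most $\frac32\cdot2^p(b_{s'}/m_{s'})^p$. The lemma follows because
$4^p+\frac32\cdot2^p\leq8^p$.
\end{proof}

\begin{lemma}\label{lem:good}
In polynomial time we can either conclude that $K=\varnothing$ or find a good
vector $c\geq0$ that satisfies the budget system.
\end{lemma}
\begin{proof}
Suppose that $c\geq0$ is not good, and let $A$ be the antichain from Step 3. Then
$\sum_{s\in A}h_s<|A|-k$, and in particular $|A|>k$. By Lemma~\ref{lem:charge},
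\[
\sum_{s\in A}\Big(\frac{12}{\eps\,\nu_A(s)}\Big)^pc_s
=\sum_{s\in A}\Big(\frac{b_s}{16\,\nu_A(s)}\Big)^p
\leq\sum_{s\in A}h_s<|A|-k .
\]
So $c$ violates the inequality \eqref{eq:lp} for $A$.

Every inequality defining $K$ has polynomial encoding length. Given a separation
oracle for such a polyhedron, the ellipsoid method finds a point in it or proves
it empty in polynomial time~\cite[Chapter~6]{GLS88}. We run the method and answer
a query $c$ as follows. If $c$ violates nonnegativity or a budget, return that
inequality. Otherwise perform Steps 1--3. If $c$ is good, stop and output it. If
not, return the violated inequality found above.

Every answer given is a correct answer for $K$. So if we never stop, the method
either proves that $K$ is empty or finds a point of $K$. Such a point is good by
the first paragraph.
\end{proof}

If $K=\varnothing$, then Lemma~\ref{lem:valid} justifies the negative report in
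Theorem~\ref{thm:pointwise}. From now on $c$ is the good vector of
Lemma~\ref{lem:good}.

\subsection{Slightly more clusters: $(1+\eta,O(1/(\eps\eta)),1+\eps)$-approximation}
\label{sec:more}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}(a)]
Let $Y=\{s\in S:\kappa_s\leq\eta\}$. Every $s\in Y$ has $h_s\leq\eta/2$. Since $c$
is good, an antichain in $Y$ has at most $k/(1-\eta/2)\leq(1+\eta)k$ members. By
Lemma~\ref{lem:order}(i), $D(v,Y)\leq b_v/\eta$ for every client $v$.
Lemma~\ref{lem:traj} now gives at most $(1+\eta)k$ trajectories with
$d(v,\C)\leq2b_v/\eta=384\,c_v^{1/p}/(\eps\eta)$.
\end{proof}

\subsection{Exact number of clusters for temporal median and means clustering}
\label{sec:exact}
To use only $k$ centers we must leave some sites unvisited. We first decide which
sites are certain to be visited.

\begin{lemma}\label{lem:chains}
In polynomial time we can list a distribution over $2k$-tuples of possibly empty
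chains in $S$ with the following properties. Every site $s$ lies in exactly one
or exactly two of the chains, and it lies in exactly one with probability $2h_s$.
\end{lemma}
\begin{proof}
Build a network with a source, a sink, and an edge $(\tail(s),\head(s))$ for each
site $s$. Add an edge $(\head(s),\tail(s'))$ whenever $s\prec_\sigma s'$. Join the
source to every $\tail(s)$, join every $\head(s)$ to the sink, and join the source
directly to the sink. The source-to-sink paths correspond to the chains of $S$.

Consider flows that send at least $1-h_s$ through the edge of each site $s$. By
the weighted form of Dilworth's theorem, the least value of such a flow equals
the largest value of $\sum_{s\in A}(1-h_s)$ over antichains $A$. A minimum flow
computation finds both the flow and the antichain~\cite{FF62}. Since $c$ is good,
there is such a flow of value at most $k$. Using the direct edge we make its
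value exactly $k$. By transitivity any path can bypass any site, so we may assume
that exactly $1-h_s$ passes through $s$.

Double this flow. It now has value $2k$ and sends $2-2h_s\in[1,2]$ through $s$.
The flows of value $2k$ that send between $1$ and $2$ through every site form a
polytope with integral vertices. So we can write our flow, in polynomial time, as
a convex combination of polynomially many integral flows in this
polytope~\cite{GLS88}. Each of them splits into $2k$ paths. The number of paths
through $s$ is $1$ or $2$ and has mean $2-2h_s$, so it equals $1$ with probability
$2h_s$.
\end{proof}

\textbf{Algorithm.}
Let $L=18/\eps$. We continue the algorithm of Section~\ref{sec:relax}.
\begin{description}[topsep=0pt,itemsep=0pt]
\item[Step 4: Drawing $2k$ chains.]
Draw a tuple of chains from Lemma~\ref{lem:chains}. Put $\rho_s=0$ if $s$ lies in
two of them, and $\rho_s=\nu_s$ otherwise. This is finite, since $\nu_s=\infty$
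implies $h_s=0$.
\item[Step 5: Thinning the sites.]
Start with $Y=\varnothing$ and scan the sites in nondecreasing order of $\rho_s$.
Add $s$ to $Y$ if $D(s,Y)\geq L\rho_s$.
\item[Step 6: Computing the trajectories.]
Apply Lemma~\ref{lem:traj} to $Y$ with speed $1+\eps$.
\end{description}

Every site with $\rho_s=0$ enters $Y$. Therefore, for every site $s$,
\begin{equation}\label{eq:site}
\Pr[s\notin Y]\leq2h_s,\qquad\text{and always}\quad D(s,Y)\leq L\nu_s .
\end{equation}

\begin{lemma}\label{lem:width}
The set $Y$ contains no $(1+\eps)$-antichain of size $k+1$.
\end{lemma}
\begin{proof}
To each site $s$ we assign two of the $2k$ chains, each containing a site within
$D$-distance $\rho_s$ of $s$. If $s$ lies in two chains, take those. Otherwise take
the chain of $s$ and a chain containing a nearest site incomparable with $s$.
These two are different, because a chain has no incomparable pair.

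Among any $k+1$ members of $Y$, some two, say $s$ and $s'$, are assigned a common
chain. Let $g$ and $g'$ be sites on that chain, possibly equal, with
$D(s,g)\leq\rho_s$ and $D(s',g')\leq\rho_{s'}$. Then $e_\sigma(g,g')\leq0$. Step 5
ensures that $D(s,s')\geq L\max\{\rho_s,\rho_{s'}\}$. As $e_\sigma$ is
$\sigma$-Lipschitz and $\sigma\leq3/2$,
\[
e_\sigma(s,s')\leq\sigma(\rho_s+\rho_{s'})\leq\frac3L\,D(s,s')
=\frac\eps6\,D(s,s').
\]
By Lemma~\ref{lem:gap} for the speeds $\sigma$ and $1+\eps$, the sites $s$ and
$s'$ are comparable under $\prec_{1+\eps}$.
\end{proof}

\begin{lemma}\label{lem:moment}
Every client $v$ satisfies $\E\,[D(v,Y)^p]\leq\big(3+p\ln(L+1)\big)\,b_v^p$.
\end{lemma}
\begin{proof}
Write $Z=D(v,Y)$ and $b=b_v$. By Lemma~\ref{lem:order} there is a site $s_0$ with
$D(v,s_0)\leq b$, and it has $b_{s_0}\leq2b$. Put $\nu=\nu_{s_0}$, so that
$h_{s_0}\leq(b/\nu)^p$. If $b=0$ or $\nu=\infty$, then $h_{s_0}=0$. In that case
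$s_0$ always belongs to $Y$, and $Z\leq b$.

Otherwise put $z_0=\max\{b,\nu\}$. We have three bounds on $Z$. First,
\eqref{eq:site} gives $Z\leq b+L\nu\leq(L+1)z_0$. Second, for $z\geq b$,
\[
\Pr[Z>z]\leq\Pr[s_0\notin Y]\leq2(b/\nu)^p .
\]
Third, for $z\geq b$ apply Lemma~\ref{lem:order}(i) with $\kappa=b/z$. It gives a
site $s$ with $D(v,s)\leq z$ and $h_s\leq(\kappa/2)^p$, so
\[
\Pr[Z>z]\leq2h_s\leq(b/z)^p .
\]

Now write $\E[Z^p]=\int_0^{(L+1)z_0}pz^{p-1}\Pr[Z>z]\,dz$. The range $[0,b]$
contributes at most $b^p$. The range $[b,z_0]$ has positive length only if
$z_0=\nu$, and then the second bound shows that it contributes at most $2b^p$. By
the third bound, the remaining range contributes at most
$\int_{z_0}^{(L+1)z_0}pb^pz^{-1}dz=pb^p\ln(L+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}(b)]
Perform Steps 5 and 6 for each of the polynomially many tuples listed by
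Lemma~\ref{lem:chains}. By Lemmas~\ref{lem:width} and~\ref{lem:traj}, each tuple
yields at most $k$ trajectories of displacement at most $(1+\eps)\delta$ with
$d(v,\C)\leq2D(v,Y)$. The bound follows from Lemma~\ref{lem:moment}, since
$(2b_v)^p=(384/\eps)^pc_v$ and $L+1\leq19/\eps$.
\end{proof}

Theorem~\ref{thm:main} is now a matter of choosing the budgets.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\tot_p$ use the single budget $\sum_vc_v\leq r^p$. For $\rad_p$ use the
budgets $\sum_{v:\,t_v=i}c_v\leq r^p$ for $i\in[t]$. Part (a) of
Theorem~\ref{thm:pointwise} gives the second item. For the first item, return the
cheapest solution listed in part (b). We have
$3+p\ln(19/\eps)\leq(p+2)\ln(19/\eps)$ and $(p+2)^{1/p}\leq3$, so its cost is at
most $1152\,\eps^{-1}\ln^{1/p}(19/\eps)\cdot r$.
\end{proof}

\begin{remark}\label{rem:rational}
The proofs use the competing solution only through \eqref{eq:basic}. If the
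distances are irrational, replace them by a rational metric on the input points
that lies between $d$ and $(1+\eps)d$, and replace $\delta$ by $(1+\eps)\delta$.
Inequality \eqref{eq:basic} survives with its right side multiplied by $1+\eps$.
After rescaling $\eps$, Theorems~\ref{thm:center} and~\ref{thm:main} hold with
larger absolute constants.
\end{remark}

\section{Inapproximability}
\label{sec:hard}
We reduce from {\sc Dominating Set}. A center that follows a lane at full speed
plays the role of a vertex of the dominating set. It can change lanes, but each
change delays it, and a speed of $1+\eps$ makes up for only a few such delays. We
use two known results, both valid unless $\mathrm{P}=\mathrm{NP}$.
\begin{enumerate}[label=(H\arabic*),topsep=2pt,itemsep=0pt]
\item There is a constant $C$ such that, for every sufficiently large $B$, a
minimum dominating set in graphs of maximum degree $B$ cannot be approximated in
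polynomial time within $\ln B-C\ln\ln B$~\cite{CC08}. This builds on
Trevisan~\cite{Tre01}.
\item There is a constant $C'>0$ such that a minimum dominating set in $N$-vertex
graphs cannot be approximated in polynomial time within $C'\ln N$. This follows
from the hardness of {\sc Set-Cover}~\cite{DS14} by the standard reduction.
\end{enumerate}

\subsection{Inapproximability in metric graphs}
Let $H$ be a graph with $N$ vertices and maximum degree $B$, and let $\Gamma(q)$
be the closed neighborhood of a vertex $q$. Color the vertices greedily so that
vertices of the same color have disjoint closed neighborhoods. This uses
$\chi\leq\min\{N,B^2+1\}$ colors. Given $\eps$, put
\[
\delta=\frac1{2\eps\chi},\qquad R=\lceil2\delta\rceil,\qquad t=\chi R .
\]
The $t$ levels form $R$ consecutive \emph{rounds} of $\chi$ levels. Within a round,
each color is \emph{tested} at exactly one level.

\textbf{Lanes.}
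For each vertex $z$ of $H$ take a segment with coordinates $[0,t\delta]$, called
the \emph{lane} of $z$. Let $z_i$ be its point at coordinate $i\delta$.

\textbf{Hubs.}
For each level $i$ and each vertex $q$ of the color tested at that level, add a
\emph{hub} $q_i^*$. Join it to $z_i$ by a \emph{spoke} of length $1$ for every
$z\in\Gamma(q)$. These hubs form the level $P(i)$, so $n=NR$. To make the graph
connected, add one more hub, which is not a client, with a spoke of length $1$ to
every $z_0$. By the choice of the coloring, no point of a lane meets two spokes.

\begin{lemma}\label{lem:yes}
If $H$ has a dominating set of size $k$, then $k$ trajectories of displacement at
most $\delta$ serve every client within distance $1$.
\end{lemma}
\begin{proof}
For each $z$ in the dominating set take the trajectory $i\mapsto z_i$.
\end{proof}

\begin{lemma}\label{lem:no}
Let $\C$ be a set of trajectories of displacement at most $(1+\eps)\delta$, and let
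$U$ be the number of clients $v$ with $d(v,\C)\geq\delta/2$. From $\C$ we can
compute a dominating set of $H$ of size at most $2|\C|+U/R$.
\end{lemma}
\begin{proof}
Let $\pi$ be the lane coordinate, extended to be constant on the spokes of each
hub. The length of a path is at least the change in $\pi$ between its ends plus
the length that it spends on spokes.

Say that $\tau\in\C$ \emph{reaches} the client $q_i^*$ if
$d(\tau(i),q_i^*)<\delta/2$. In that case $|\pi(\tau(i))-i\delta|<\delta/2$, and
$\tau(i)$ lies on a spoke of $q_i^*$ or on the lane of a vertex of $\Gamma(q)$. In
particular $\tau$ reaches at most one client of each level. We give this event a
\emph{label} in $\Gamma(q)$. The label is $q$ if $\tau(i)$ is the hub itself.
Otherwise it is the vertex whose lane contains $\tau(i)$ or meets the spoke
containing $\tau(i)$.

Suppose that $\tau$ reaches clients at levels $i<j$ with different labels. Every
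path from $\tau(i)$ to $\tau(j)$ contains a hub: either one of its ends is a hub,
or its ends belong to different lanes or their spokes. The path also contains a
point of a lane, because $\pi(\tau(i))<\pi(\tau(j))$. So it covers a whole spoke,
and
\[
d(\tau(i),\tau(j))\geq\pi(\tau(j))-\pi(\tau(i))+1 .
\]
If the labels agree, the same inequality holds without the last term.

Let $i_1<\cdots<i_m$ be the levels at which $\tau$ reaches a client, and let $F$ be
the number of times that the label changes along this sequence. Summing over
consecutive pairs gives
\[
(1+\eps)\delta(i_m-i_1)\;\geq\;\delta(i_m-i_1)-\delta+F .
\]
Hence $F\leq\eps\delta t+\delta\leq R/2+R/2=R$. The number of labels that $\tau$
uses in a round is at most one more than the number of changes within that round.
Summed over all rounds, this is at most $2R$.

For each round, take the labels used in it by all the trajectories, together with
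the vertices whose hub in that round is not reached. This set dominates $H$. The
sizes of these $R$ sets add up to at most $2R|\C|+U$, and we output the smallest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose that we have an $(\alpha,\beta,1+\eps)$-approximation, where
$4\chi\eps\beta<1$, or equivalently $\beta<\delta/2$. Run it on the instance above
for every $k\in[N]$. Use $r=1$ for $\rad_\infty$, $r^p=N$ for $\rad_p$, and
$r^p=NR$ for $\tot_p$. When $k$ is the domination number of $H$,
Lemma~\ref{lem:yes} shows that the algorithm must return a set $\C$ of at most
$\alpha k$ trajectories with cost at most $\beta r$.

For $\rad_\infty$ we get $U=0$. For the other two objectives,
$U(\delta/2)^p\leq\sum_vd(v,\C)^p\leq\chi RN\beta^p$, and so
\[
U/R\;\leq\;\chi N(2\beta/\delta)^p\;\leq\;\chi N\cdot2\beta/\delta
\;=\;4\chi^2N\eps\beta .
\]
In all cases Lemma~\ref{lem:no} gives a dominating set of size at most
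\begin{equation}\label{eq:ds}
2\alpha k+4\chi^2N\eps\beta .
\end{equation}

For the first item, choose $B$ large enough for (H1) and so that
$\ln B-C\ln\ln B>2\alpha+1$. Put $c_\alpha=1/\big(8(B^2+1)^2(B+1)\big)$ and
$\beta=c_\alpha/\eps$. Then $4\chi\eps\beta<1$, and the second term of
\eqref{eq:ds} is at most $N/(B+1)\leq k$. This is a $(2\alpha+1)$-approximation in
graphs of maximum degree $B$, contradicting (H1).

For the second item, let $H$ be any graph with $N\geq4$, and use the construction
with $\eps=1/(4N^5)$. An algorithm that keeps the displacement at most $\delta$
also keeps it at most $(1+\eps)\delta$. We have $R\leq4N^5$, so $n\leq N^7$ and
$\beta=n^{1/7}\leq N$. Then $4\chi\eps\beta<1$, and the second term of
\eqref{eq:ds} is less than $1$. With $\alpha=c_0\ln n$ we obtain a
$(14c_0\ln N+1)$-approximation, which contradicts (H2) for small $c_0$.
\end{proof}

\subsection{The remaining hypotheses}

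\begin{remark}\label{rem:geodesic}
In arbitrary metric spaces there is no $(\alpha,\beta,\gamma)$-approximation for
$\rad_\infty$ for any constants $\alpha,\beta,\gamma$, unless
$\mathrm{P}=\mathrm{NP}$. To see this, take the construction above with
$\delta>2\beta$. Delete the interior points of all spokes, keeping the distances
between the remaining points. Insert empty levels so that a step of length
$\delta$ is divided into steps of length $\delta'<1/\gamma$.

Lemma~\ref{lem:yes} holds with displacement $\delta'$. A trajectory of displacement
$\gamma\delta'<1$ never leaves its lane or its hub. So all the clients that it
serves within distance $\beta$ correspond to vertices in one closed neighborhood
of $H$. An $(\alpha k,\beta,\gamma\delta')$-clustering thus yields a dominating set
of size at most $\alpha k$.
\end{remark}

\begin{remark}\label{rem:robust}
For $\delta=0$ the centers are stationary at any speed-up, and minimizing $\rad_1$
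is the robust $k$-median problem with $t$ client sets. Bhattacharya, Chalermsook,
Mehlhorn and Neumann~\cite{BCMN14} show that this problem is hard to approximate
within $\Omega(\log t/\log\log t)$ on uniform metrics, unless
$\mathrm{NP}\subseteq\bigcap_{a>0}\mathrm{DTIME}(2^{n^a})$. A uniform metric is the
set of leaves of a star, and moving each center to its nearest leaf at most
doubles the cost. Under the same assumption, therefore, no constant factor for
$\rad_1$ is possible with only $k$ centers. With $k$ centers,
Theorem~\ref{thm:pointwise}(b) still bounds the expected cost of every level.
\end{remark}

\section{Conclusion}
Once centers may move through a geodesic space, temporal clustering has
constant-factor approximations at every speed $(1+\eps)\delta$, and the best
possible factor grows as $1/\eps$ up to a logarithm. We leave two questions open.
The first is whether the factor $\log^{1/p}(2/\eps)$ in Theorem~\ref{thm:main} is
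necessary. The second concerns Euclidean space. Our algorithms apply there, but
our lower bounds are for metric graphs. A Euclidean center can save time by
cutting corners, and we do not know whether this permits an
$(O(1),O(1),1)$-approximation.

\end{document}
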